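\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\numberwithin{figure}{section}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thrm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Friezes from surfaces and integer vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felikson and Tumarkin proved that positive integral friezes on a marked bordered surface correspond bijectively to ideal triangulations with a divisor of the valence chosen at each puncture. We give a short proof of this theorem. We write horocycles as plane vectors, cut the surface into a polygon, and deduce from the Cayley--Hamilton identity that every side pairing is an integer matrix. The argument treats all bordered surfaces at once. It uses no skein relations, no induction on intersection numbers and no results on cluster algebras.
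\end{abstract}

\maketitle
{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}
\label{intro}

A frieze pattern in the sense of Coxeter~\cite{C} is an array of positive integers, arranged in staggered rows between two rows of ones, in which every diamond of four neighbouring entries has determinant $1$. By the theorem of Conway and Coxeter~\cite{CC}, these patterns are classified by triangulated polygons. The entries are attached to the diagonals of a polygon, and the diagonals labelled by $1$ form the triangulation. An account of this correspondence in terms of the Farey graph is given in~\cite{MGOT}.

The link with cluster algebras~\cite{CaCh,ARS,FST} allows one to replace the polygon by any marked surface. A frieze then becomes a decorated hyperbolic structure~\cite{P,FT} in which all tagged arcs have integer $\lambda$-lengths and all boundary arcs have $\lambda$-length $1$. It is {\em unitary} if it equals $1$ on some tagged triangulation. Every frieze is unitary for annuli~\cite{GS} and for pairs of pants~\cite{CFGT}. Punctured discs also carry non-unitary friezes, and these were determined in~\cite{FP}. Felikson and Tumarkin settled the case of an arbitrary surface with boundary.

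\begin{thrm}[{\cite{FeTu}}; Theorems~\ref{construction} and~\ref{main} below]
Let $S$ be a marked surface with non-empty boundary. Friezes on $S$ are in bijection with pairs $(T,k)$, where $T$ is an ideal triangulation of $S$, and $k$ assigns to each puncture $P$ a positive divisor $k_P$ of its valence in $T$. The frieze corresponding to $(T,k)$ takes the value $k_Pk_Q$ on each arc of $T$ with endpoints $P$ and $Q$, where $k_P=1$ for $P\in\partial S$.
\end{thrm}

It follows that friezes on unpunctured surfaces are unitary, and that a bordered surface has finitely many friezes up to the mapping class group (Corollary~\ref{finite}).

The purpose of this paper is to give a simpler proof. The difficulty is that integrality is assumed only for arcs without self-intersections, while one needs to control all the horocycles in the universal cover. The proof in~\cite{FeTu}, which is the only earlier one we know, works one prime at a time. A prime dividing two sides of a triangle based on a boundary arc is shown to divide all arcs with the same tag at the apex, and is then removed by rescaling. This takes an induction on intersection numbers with several topological cases \cite[Lemmas~4.2--4.5]{FeTu}. It also requires integrality for self-intersecting arcs, which is derived from skein relations~\cite{MW} and from theorems expressing closed curves as polynomials in arcs~\cite{MSW,CLS}.

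We replace all of this by the following argument. Horocycles are vectors in $\R^2$ up to sign, and $\lambda$-lengths are determinants. The two ends of a boundary arc give a basis $a,b$, in which the coordinates of any horocycle are $\lambda$-lengths up to sign. Let $g$ be a side pairing of a fundamental polygon, and let $u$ be a suitable end of the paired side. Then the coordinates of
$$ga,\qquad g^{-1}b,\qquad g^nu\quad(n\in\Z)$$
are given by arcs without self-intersections, so they are integers. Since the whole orbit of $u$ is integral, so is $\tr g$, and hence so is $gb=(\tr g)\,b-g^{-1}b$. Thus $g\in SL_2(\Z)$, and all horocycles are integer vectors. The Farey triangulation now descends to $T$, and $k_P$ is the greatest common divisor of the coordinates of a vector over $P$.

Several ingredients come from earlier work. The rescaling construction and the idea of obtaining $T$ from the Farey triangulation are those of~\cite{FeTu}, though we rely on none of the statements proved there. The description of horocycles by vectors is classical, and we follow~\cite{S}. Entries of holonomy matrices are interpreted as values of arcs in~\cite{MW}. Ishibashi, Oya and Shen~\cite{IOS} use this interpretation to compare cluster and upper cluster algebras of unpunctured surfaces with at least two marked points. The linear recurrence satisfied by $g^nu$ is familiar from friezes of affine type, see~\cite{ARS}. Our contribution is the use of this recurrence to prove that the side pairings are integral (Lemmas~\ref{strip} and~\ref{trace}).

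Section~\ref{prelim} fixes the definitions and lists the standard facts from hyperbolic geometry that we use. In Section~\ref{sec_construction} we build a frieze from a pair $(T,k)$. In Section~\ref{sec_bordered} we show that each frieze on a bordered surface comes from exactly one pair.

\section{Horocycles, vectors and friezes}
\label{prelim}

Everything in this section is standard, and the definitions agree with those of~\cite{FST,FT,FeTu}.

\subsection{Marked surfaces}

Let $S$ be a compact connected oriented surface with a finite non-empty set $M$ of marked points meeting every boundary component. Interior marked points are {\em punctures}, and $S$ is {\em bordered} if $\partial S\ne\emptyset$. The marked points divide $\partial S$ into {\em boundary arcs}. As usual, $S$ is not a sphere or an unpunctured disc with $|M|\le 3$, nor a once punctured monogon.

An {\em arc} is an isotopy class of curves joining marked points whose interiors are simple and avoid $M\cup\partial S$, and which do not cut out an unpunctured monogon or digon. An {\em ideal triangulation} $T$ is a set of non-crossing arcs cutting $S$ into triangles, possibly self-folded. The {\em valence} $\val_T(P)$ of a puncture $P$ counts the ends of arcs of $T$ at $P$, or equivalently the corners of triangles at $P$.

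A {\em tagged arc} is an arc that does not cut out a once punctured monogon, with each end declared {\em plain} or {\em notched}. Ends on $\partial S$ must be plain, and the two ends of a loop must have the same tag.

\subsection{Horocycles and the Farey triangulation}

We work in the upper halfplane $\HH^2$. For a non-zero vector $v=(x,y)\in\R^2$, let $h(v)$ be the horocycle with centre $x/y$ and Euclidean diameter $1/y^2$, or the line $\mathrm{Im}\,z=x^2$ if $y=0$. This gives an $SL_2(\R)$-equivariant bijection between horocycles and non-zero vectors up to sign \cite[Section~5]{S}. We write $vw$ for the geodesic joining the centres of $h(v)$ and $h(w)$. Its {\em $\lambda$-length} is $e^{d/2}$, where $d$ is the signed distance between the horocycles. We have
\begin{equation}
\label{eq_det}
\lambda_{vw}=|\det(v,w)|.
\end{equation}
Indeed, by equivariance we may take $v=(1,0)$ and $w=(x,y)$, and then $d=\log y^2$.

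A vector in $\Z^2$ is {\em primitive} if its coordinates are coprime. The geodesics $vw$, where $v,w$ is a basis of $\Z^2$, are the edges of the {\em Farey triangulation} of $\HH^2$. The group $PSL_2(\Z)$ preserves this triangulation. It acts transitively on the corners of triangles, and the stabilizers of edges and triangles are finite.

\subsection{Decorated hyperbolic structures}

A {\em decorated hyperbolic structure} on $S$ is a complete hyperbolic metric of finite area on $S\setminus M$ with geodesic boundary, together with a horocycle at each marked point, all taken up to isotopy. We use the following facts, see~\cite{P} and~\cite[Section~7]{FT}.
\begin{itemize}
\item[-] We have $S\setminus M=\Omega/\Gamma$, where $\Omega\subset\HH^2$ is a convex domain whose sides are the lifts of the boundary arcs, and $\Gamma\subset PSL_2(\R)$ is discrete and torsion-free. The fixed points of parabolic elements of $\Gamma$ are the lifts of the punctures.
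\item[-] Arcs correspond bijectively to simple interior geodesics joining marked points. An ideal triangulation lifts to a tiling of $\Omega$ by ideal triangles.
\item[-] For any ideal triangulation $T$, the $\lambda$-lengths of the arcs of $T$ and of the boundary arcs can be arbitrary positive numbers, and they determine the structure.
\end{itemize}
We write elements of $\Gamma$ as matrices, choosing either sign. We say that $v$ is a {\em vector over} $P\in M$ if $h(v)$ is a lift of the horocycle at $P$. Up to sign, the vectors over $P$ form one $\Gamma$-orbit. We also use the letter $v$ for the corresponding lift of $P$, that is, the centre of $h(v)$.

\subsection{Tagged arcs and friezes}
\label{friezes}

Let the horocycle at a puncture $P$ have length $l_P$. The {\em conjugate horocycle} at $P$ is the one of length $1/l_P$. The $\lambda$-length of a tagged arc is measured using the conjugate horocycle at each notched end.

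Move a vector $v$ over $P$ to $(1,0)$. Then the stabilizer of $\infty$ in $\Gamma$ is generated by $\tau\colon(x,y)\mapsto(x+l_Py,y)$. For $c>0$, the horocycle $h(cv)$ projects to one of length $l_P/c^2$. Hence the conjugate horocycle is given by the vector
\begin{equation}
\label{eq_conj}
\bar v=l_P\,v.
\end{equation}

\begin{definition}
A {\em frieze} on $S$ is a decorated hyperbolic structure in which every boundary arc has $\lambda$-length $1$ and every tagged arc has integer $\lambda$-length. These $\lambda$-lengths are the {\em values} of the frieze.
\end{definition}

In a frieze, {\em every} arc has integer $\lambda$-length. The only arcs not covered by the definition are loops cutting out a monogon with a single puncture $P$. In the coordinates above, let the arc inside the monogon lift to $vw$, where $w=(x,y)$. The loop lifts to the geodesic from $w$ to $\tau w$, so its $\lambda$-length is
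$$|\det(w,\tau w)|=l_Py^2=|\det(v,w)|\cdot|\det(\bar v,w)|.$$
This is the product of the values on two tagged arcs.

\section{Friezes from triangulations}
\label{sec_construction}

In this section the boundary of $S$ may be empty.

\begin{definition}
Let $T$ be an ideal triangulation of $S$, and let $k=(k_P)_{P\in M}$ be positive integers with $k_P=1$ for $P\in\partial S$. Denote by $F_{T,k}$ the decorated hyperbolic structure in which the boundary arcs have $\lambda$-length $1$, and each arc of $T$ with endpoints $P,Q$ has $\lambda$-length $k_Pk_Q$. For a vector $v$ over $P$, put $\hat v=v/k_P$.
\end{definition}

By~\eqref{eq_det}, $\det(\hat v,\hat w)=\pm1$ for every side $vw$ of a lifted triangle of $T$. So we may choose any one such side and position $\Omega$ so that its vectors $\hat v,\hat w$ are $\pm(1,0)$ and $\pm(0,1)$.

\begin{lemma}
\label{farey}
In this position, the triangles of $T$ lift to Farey triangles and all the vectors $\hat v$ are primitive. If $v$ is a vector over a puncture $P$, then
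\begin{equation}
\label{eq_scaling}
v=k_P\,\hat v,\qquad \bar v=\frac{\val_T(P)}{k_P}\,\hat v.
\end{equation}
\end{lemma}

\begin{proof}
The vectors $\hat u,\hat v,\hat w$ at the vertices of a lifted triangle have pairwise determinants $\pm1$, so $\hat u=\pm\hat v\pm\hat w$. Hence if two of them form a basis of $\Z^2$, then any two do. The first claim follows by passing from triangle to adjacent triangle, starting at the chosen side.

The triangle with vertices $0,1,\infty$ cuts a segment of length $1$ from the horocycle $\mathrm{Im}\,z=1$. By $PSL_2(\Z)$-invariance, every lifted corner at $v$ cuts a segment of length $1$ from $h(\hat v)$. So $h(\hat v)$ projects to a horocycle of length $\val_T(P)$. Therefore $l_P=\val_T(P)/k_P^2$, and~\eqref{eq_scaling} follows from~\eqref{eq_conj}.
\end{proof}

\begin{theorem}
\label{construction}
If $k_P$ divides $\val_T(P)$ for every puncture $P$, then $F_{T,k}$ is a frieze.
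\end{theorem}

\begin{proof}
By Lemma~\ref{farey}, all the vectors $v$ and $\bar v$ lie in $\Z^2$. The $\lambda$-length of a tagged arc is the absolute value of the determinant of two of them.
\end{proof}

\begin{remark}
Taking all $k_P=1$ gives the unitary frieze of $T$. By~\eqref{eq_scaling}, passing from it to $F_{T,k}$ multiplies the value on a tagged arc by $k_P$ for each plain end at $P$, and divides it by $k_P$ for each notched end at $P$. So $F_{T,k}$ is the rescaled frieze of \cite[Theorem~3.11]{FeTu}.
\end{remark}

\section{Classification on bordered surfaces}
\label{sec_bordered}

Fix a frieze $F$ on a bordered surface $S$, and a lift $ab$ of a boundary arc. Since $|\det(a,b)|=1$, we may position $\Omega$ so that
$$a=(1,0),\qquad b=(0,1).$$
The classification rests on the next statement.

\begin{prop}
\label{integral}
The group $\Gamma$ is contained in $PSL_2(\Z)$. All vectors $v$ over marked points, and all conjugate vectors $\bar v$ at punctures, lie in $\Z^2$.
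\end{prop}

We prove it in Lemmas~\ref{vertices}--\ref{trace}. Our test for integrality is the identity
\begin{equation}
\label{eq_coord}
w=\bigl(\det(w,b),\,\det(a,w)\bigr).
\end{equation}
By Section~\ref{friezes}, it shows that a vector $w$ over a marked point lies in $\Z^2$ whenever each of $aw$ and $bw$ projects to an arc, projects to a boundary arc, or is degenerate (has coinciding ends).

We first choose a fundamental polygon. Take any ideal triangulation of $S$ and a spanning tree of its dual graph. Lift the triangles one at a time along the tree, starting with the triangle adjacent to $ab$. The result is a convex ideal polygon $\Pi\subset\Omega$ which has $ab$ as a side and contains exactly one lift of each triangle. Its interior embeds in $S$, and every marked point has a lift among its vertices.

The sides of $\Pi$ not lying over $\partial S$ come in pairs $s,gs$ lying over the same arc, where $g\in\Gamma$. We call these elements $g$ {\em side pairings}. They generate $\Gamma$, because the translates of $\Pi$ tile $\Omega$ and the neighbours of $\Pi$ are the polygons $g^{\pm1}\Pi$.

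\begin{lemma}
\label{vertices}
If $w$ is a vertex of $\Pi$, then $w\in\Z^2$. If this vertex lies over a puncture, then also $\bar w\in\Z^2$.
\end{lemma}

\begin{proof}
Every side or diagonal of $\Pi$ projects to an arc or a boundary arc, so $w\in\Z^2$ by~\eqref{eq_coord}. If $w$ lies over a puncture $P$, then $aw$ and $bw$ project to arcs joining $\partial S$ to $P$. Notching them at $P$ gives tagged arcs, so $\det(a,\bar w)$ and $\det(\bar w,b)$ are integers as well.
\end{proof}

Now let $g$ be a side pairing, taking $s$ to $gs$. Orient $\partial\Pi$ so that the side $ab$ runs from $a$ to $b$, and let $s$ run from $u$ to $v$. As $g$ preserves the orientation of $\HH^2$ and $g\Pi$ lies across $gs$ from $\Pi$, the side $gs$ runs from $gv$ to $gu$. After replacing $(g,s)$ by $(g^{-1},gs)$ if necessary, we meet these vertices in the cyclic order
$$u,\ v,\ a,\ b,\ gv,\ gu.$$
Here the vertex $v$ may coincide with $a$, the vertex $b$ with $gv$, and the vertex $gu$ with $u$.

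\begin{lemma}
\label{strip}
The vectors $ga$, $g^{-1}b$ and $g^nu$ for all $n\in\Z$ lie in $\Z^2$.
\end{lemma}

\begin{proof}
The polygons $g^n\Pi$, each attached to the next along $g^{n+1}s$, form a convex strip $\Sigma$, see Fig.~\ref{fig-strip}. Its vertices lie in two rows, which contain, from left to right,
$$
\begin{array}{c}
\dots,\ g^{-1}u,\ u,\ gu,\ g^2u,\ \dots\\[3pt]
\dots,\ g^{-1}a,\ g^{-1}b,\ a,\ b,\ ga,\ gb,\ \dots
\end{array}
$$
The cyclic order on $\partial\HH^2$ runs along the lower row and back along the upper one. The map $g$ shifts both rows to the right, except that the upper row may be a single fixed point.

The union of $s$ and the interior of $\Pi$ projects injectively to $S$. So two interior points of $\Sigma$ have the same image only if they differ by a power of $g$. Hence a diagonal $e$ of $\Sigma$ projects to an arc as soon as it is disjoint from $g^je$ for all $j>0$. This holds in the following two situations, as the ends of $e$ and $g^je$ do not alternate on $\partial\HH^2$.
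\begin{itemize}
\item[-] The diagonal $e$ joins the two rows. Then neither end of $g^je$ is to the left of the corresponding end of $e$.
\item[-] Both ends of $e$ are in the lower row, between $x$ and $gx$ inclusive for some vertex $x$. Then neither end of $g^je$ is to the left of $gx$.
\end{itemize}

The geodesics from $a$ and $b$ to $g^nu$ are of the first kind. The geodesics from $a$ and $b$ to $ga$ are of the second kind with $x=a$, and those to $g^{-1}b$ are of the second kind with $x=g^{-1}b$. If one of these is not a diagonal, then it is degenerate or is a side of $\Sigma$, and sides project to arcs or boundary arcs. So the test~\eqref{eq_coord} applies to all the listed vectors.
\end{proof}

\begin{figure}[!h]
\begin{center}
\begin{tikzpicture}[scale=0.9,font=\small]
\fill[gray!15] (4,0) rectangle (8,2.4);
\draw (-0.6,0)--(12.6,0);
\draw (-0.6,2.4)--(12.6,2.4);
\foreach \x in {0,4,8,12}
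  {\draw (\x,0)--(\x,2.4); \fill (\x,0) circle (1.6pt); \fill (\x,2.4) circle (1.6pt);}
\foreach \x in {1.3,2.7,5.3,6.7,9.3,10.7} {\fill (\x,0) circle (1.6pt);}
\draw[very thick] (5.3,0)--(6.7,0);
\draw[dashed] (5.3,0)--(0,2.4)--(6.7,0);
\draw[dashed] (5.3,0) to[bend left=50] (9.3,0);
\draw[dashed] (6.7,0) to[bend left=35] (9.3,0);
\node at (0,2.8) {$g^{-1}u$}; \node at (4,2.75) {$u$};
\node at (8,2.72) {$gu$}; \node at (12,2.8) {$g^2u$};
\node at (1.3,-0.4) {$g^{-1}a$}; \node at (2.7,-0.4) {$g^{-1}b$};
\node at (4,-0.42) {$v$}; \node at (5.3,-0.42) {$a$};
\node at (6.7,-0.38) {$b$}; \node at (8,-0.46) {$gv$};
\node at (9.3,-0.46) {$ga$}; \node at (10.7,-0.42) {$gb$};
\node at (4.25,1.8) {$s$}; \node at (8.35,1.8) {$gs$};
\node at (6,1.7) {$\Pi$}; \node at (10.2,1.7) {$g\Pi$};
\end{tikzpicture}
\caption{The strip $\Sigma$, with the geodesics from $a$ and $b$ to $g^{-1}u$ and to $ga$. Its quotient by $g$ is an annulus, or a once punctured disc if the upper row is a point.}
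\label{fig-strip}
\end{center}
\end{figure}

\begin{lemma}
\label{trace}
The matrix $g$ has integer entries.
\end{lemma}

\begin{proof}
Put $t=\tr g$. The Cayley--Hamilton identity reads $g+g^{-1}=tI$, so
$$t\,g^nu=g^{n+1}u+g^{n-1}u\qquad\text{for all }n\in\Z.$$
By Lemma~\ref{strip}, the coordinates of all the vectors $g^nu$ generate a non-zero subgroup $d\Z$ of $\Z$. The recurrence shows that multiplication by $t$ maps this subgroup into itself. Thus $td\in d\Z$, that is, $t\in\Z$. The columns of $g$ are $ga$ and $gb=tb-g^{-1}b$, and by Lemma~\ref{strip} both lie in $\Z^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{integral}]
The side pairings generate $\Gamma$, so Lemma~\ref{trace} gives $\Gamma\subset PSL_2(\Z)$. Up to sign, each vector $v$ or $\bar v$ is the image under $\Gamma$ of one of the integer vectors in Lemma~\ref{vertices}.
\end{proof}

\begin{theorem}
\label{main}
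Every frieze $F$ on a bordered surface equals $F_{T,k}$ for exactly one pair $(T,k)$. For this pair, $k_P$ divides $\val_T(P)$ at every puncture $P$.
\end{theorem}

\begin{proof}
We first construct $T$. By Proposition~\ref{integral}, the vectors at the ends of any side of $\Omega$ are integral. Their determinant is $\pm1$, so they form a basis of $\Z^2$. Thus all sides of $\Omega$ are Farey edges, and $\Omega$ is tiled by Farey triangles. The group $\Gamma\subset PSL_2(\Z)$ preserves the tiling. Being torsion-free, it acts freely on the edges and the triangles. There are finitely many orbits of triangles, since $S$ has finite area.

Every vertex $x$ of the tiling is a lift of a marked point. This is clear if $x$ is an end of a side of $\Omega$. Otherwise all the infinitely many Farey triangles at $x$ lie in $\Omega$, so two of their corners at $x$ are $\Gamma$-equivalent. Then $x$ is fixed by a non-trivial element of $\Gamma$. A non-trivial element of $PSL_2(\Z)$ fixing a Farey vertex is parabolic, so $x$ is a lift of a puncture. Consequently the tiling projects to an ideal triangulation $T$ of $S$.

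Let $k_P$ be the greatest common divisor of the coordinates of a vector $v$ over $P$. It does not depend on $v$, as $\Gamma\subset PSL_2(\Z)$. It equals $1$ for $P\in\partial S$, as $v$ then belongs to a basis of $\Z^2$. An arc of $T$ with endpoints $P,Q$ lifts to a Farey edge, and the vectors at its ends are $k_P$ and $k_Q$ times primitive ones. By~\eqref{eq_det} its $\lambda$-length is $k_Pk_Q$, so $F=F_{T,k}$.

Apply Lemma~\ref{farey} with $ab$ as the chosen side. At a puncture $P$, the vector $\bar v$ is $\val_T(P)/k_P$ times a primitive vector, and it is integral by Proposition~\ref{integral}. Hence $k_P$ divides $\val_T(P)$.

Finally, suppose that $F=F_{T',k'}$. Lemma~\ref{farey}, again with the side $ab$, shows that $T'$ lifts to the Farey tiling of $\Omega$, and that every vector over $P$ is $k'_P$ times a primitive one. So $T'=T$ and $k'=k$.
\end{proof}

Theorems~\ref{construction} and~\ref{main} together prove the Main Theorem. We also recover \cite[Corollaries~4.14 and~4.15]{FeTu}.

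\begin{cor}
\label{finite}
A bordered surface has finitely many friezes up to the action of the mapping class group. If it has no punctures, then every frieze is unitary, and the orbits of friezes correspond bijectively to the orbits of ideal triangulations.
\end{cor}

\begin{proof}
The bijection $(T,k)\mapsto F_{T,k}$ commutes with the action. Ideal triangulations fall into finitely many orbits, and each triangulation admits finitely many $k$. Without punctures, all $k_P$ equal $1$.
\end{proof}

\begin{remark}
By Proposition~\ref{integral} and~\eqref{eq_det}, self-intersecting geodesics between marked points also have integer $\lambda$-lengths, and all elements of $\Gamma$ have integer traces. These facts are inputs to the proof in~\cite{FeTu}, and here they are consequences. We do not recover the stronger statements of~\cite{MSW,CLS} that the traces are polynomials in the $\lambda$-lengths of arcs. Lemma~\ref{trace} avoids them by using that every subgroup of $\Z$ is cyclic.
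\end{remark}

\end{document}
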